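\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\us}{\underline{s}}
\newcommand{\ut}{\underline{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title[A short proof for dual DM and DPV modules]{A short proof of the geometric realization\\ of dual Dahmen-Micchelli modules\\ and dual De Concini-Procesi-Vergne modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cavazzani and Moci identified the dual Dahmen-Micchelli and De Concini-Procesi-Vergne modules of a list of characters with the equivariant K-theory of certain compact subsets of a sphere. We give a short proof of their theorem, by a single induction on the length of the list. The injectivity statement on which the original argument rests is not needed, and comes out as a consequence.
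\end{abstract}

\section{Introduction}

A list $X$ of vectors in $\Z^d$ gives rise to two classical functions, the \emph{vector partition function} and the \emph{multivariate spline}. Their local pieces solve systems of difference and differential equations that are read off from the cocircuits of $X$. The spaces of solutions are the \emph{Dahmen-Micchelli modules} (\emph{DM modules}) $DM(X)$ and $D(X)$, and the equations present the dual algebras $DM^*(X)$ and $D^*(X)$; see \cite{DP}.

These objects also occur in topology. Regard $X$ as the list of weights of a representation $M_X$ of the torus $G=(\mathbb S^1)^d$, and let $M_X^{fin}$ be the set where stabilizers are finite. Let $S_X^{fin}$ be the compact set left in the unit sphere after deleting a small neighborhood of the points with infinite stabilizer. Then:
\begin{itemize}
\item[a)] $K_G^d(M_X^{fin})\cong DM(X)$;
\item[b)] $H_G^*(M_X^{fin};\mathbb R)\cong D^*(X)$;
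\item[c)] $K_G^0(S_X^{fin})\cong DM^*(X)$ and $K_G^1(S_X^{fin})=0$.
\end{itemize}
Facts a) and b) are due to De Concini, Procesi and Vergne \cite{DPVa,DPVb}. Fact c) is the case $i=d$ of the main theorem of Cavazzani and Moci \cite{CM}, which realizes all the \emph{dual De Concini-Procesi-Vergne modules} (\emph{dual DPV modules}) $\widetilde{\mathcal F}_i^*(X)$. In this note we reprove that theorem, including its general form for sets of rational subspaces (Theorems \ref{main} and \ref{general}).

The only earlier proof we know is the one in \cite{CM}. It removes one subspace at a time, by a double induction that involves tubular neighborhoods and quotient groups. To kill $K^1_G$, it needs a certain multiplication map between two quotients of the character ring $R(G)$ to be injective. This is asserted in \cite{CM} without a separate argument. The corresponding step in the proof of b) is deduced from the structure of a module over the Weyl algebra \cite[\S2]{DPVb}.

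We remove one \emph{coordinate} at a time instead, after replacing the sphere with a polydisc. The space then falls into two products, and both belong to the induction. In the resulting exact sequence $K^1$ sits between two zeros, so there is no injectivity to check, and the snake lemma finds the relations. No result on splines, matroids, index theory or Cohen-Macaulay rings is used. The injectivity needed in \cite{CM} follows afterwards (Proposition \ref{intersection}).

The ingredients have precedents. The closest is \cite{DPVa}, where a) is proved by deleting a character and restricting to its kernel, which may be disconnected. There, exactness comes from a deletion-restriction theorem for $DM(X)$, proved beforehand by constructing generators. Our polydisc model is a \emph{moment-angle complex} in the sense of Buchstaber and Panov \cite{BP}, and splitting such a complex along one coordinate is standard (see \cite{GT}). Comparing an algebraic deletion-restriction sequence with a topological one is the usual way to prove the Orlik-Solomon theorem \cite[Chapter 5]{OT}. What we add is a formulation in terms of subtori, Theorem \ref{subtori}, which is stable under both operations, so that the induction needs no algebraic preparation.

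\tableofcontents

\section{Recalls on characters and representations}

\subsection{Notations}

Throughout, $G$ is a compact abelian Lie group of dimension $d$, with Lie algebra $\mathfrak g$ and character group $\Gamma$, so that $R(G)=\Z[\Gamma]$. We do not assume that $G$ is connected. A \emph{subtorus} is a closed connected subgroup.

Let $X$ be a list of $n$ characters, where repetitions and trivial characters are allowed. For a sublist $A$ put
$$\nabla_A\doteq\prod_{a\in A}(1-a)\in R(G),\qquad \nabla_\emptyset=1.$$
A subspace $\us\subseteq\mathfrak g^*$ is \emph{rational} if it is spanned by the differentials of a sublist of $X$; thus $0$ is rational. We write $X\setminus\us$ for the sublist of characters whose differential is not in $\us$. If $G_{\us}$ is the subtorus with Lie algebra $\us^\perp$, then
\begin{equation}\label{dictionary}
X\setminus\us=[\,a\in X \mid a\text{ is nontrivial on }G_{\us}\,].
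\end{equation}

\subsection{Dual DM and DPV modules}

To a set $\Q$ of rational subspaces we attach the ideal
$$J_\Q\doteq(\nabla_{X\setminus\us})_{\us\in\Q}\subseteq R(G).$$
Let $\Q_i$ be the set of rational subspaces of dimension less than $i$. Following \cite{CM}, the dual DPV modules and the dual DM module are
$$\widetilde{\mathcal F}_i^*(X)\doteq R(G)/J_{\Q_i},\qquad DM^*(X)\doteq\widetilde{\mathcal F}_d^*(X).$$

\subsection{The spaces}

Let $M_a$ be the complex line on which $G$ acts through $a$, and let $M_A=\bigoplus_{a\in A}M_a$. Denote by $S_X$ the unit sphere of $M_X$ for the norm $\|z\|^2=\sum|z_a|^2$. Fix $\eps>0$ with $n\eps^2\le 1$. The spaces of \cite{CM} are
$$S_X^\Q\doteq S_X\setminus\bigcup_{\us\in\Q}\{z \mid |z_a|<\eps\text{ for all }a\in X\setminus\us\},$$
with the special cases $S_X^{\ge i}\doteq S_X^{\Q_i}$ and $S_X^{fin}\doteq S_X^{\ge d}$.

We denote by $D_a\subset M_a$ the closed disc of radius $\eps$, by $B_a$ its interior and by $\partial D_a$ its boundary.

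\section{Recalls on equivariant K-theory}

We use the following basic facts, for which we refer to \cite[\S\S2--3]{Seg}. The theory is $\Z/2$-graded, and has compact supports on locally compact spaces. Below, $Y$ is a compact $G$-space and
$$\rho_Y\colon R(G)\to K_G^0(Y)$$
is the ring homomorphism sending a representation $V$ to the bundle $Y\times V$.

\begin{enumerate}
\item[(K1)] \emph{Homotopy.} $K_G^*(Y)$ is invariant under $G$-homotopy equivalence. If $Y$ is a point, then $\rho_Y$ is bijective and $K_G^1(Y)=0$.

\item[(K2)] \emph{Exactness.} A closed invariant subset $C\subseteq Y$ gives a six-term exact sequence of $R(G)$-modules, natural in the pair $(Y,C)$:
$$\cdots\to K_G^j(Y\setminus C)\to K_G^j(Y)\to K_G^j(C)\to K_G^{j+1}(Y\setminus C)\to\cdots$$

\item[(K3)] \emph{Thom isomorphism.} For each character $a$ there is a class $\beta\in K_G^0(B_a)$ whose image in $K_G^0(D_a)=R(G)$ is $1-a$, and such that the external product with $\beta$ is an isomorphism $K_G^*(Y)\to K_G^*(B_a\times Y)$.

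\item[(K4)] \emph{Induction.} For a closed subgroup $H$, restriction to the fiber over the identity coset is an isomorphism $K_G^*(G/H\times Y)\to K_H^*(Y)$.

\item[(K5)] \emph{Euler classes.} If there is a nowhere zero equivariant map $Y\to M_A$, then $\rho_Y(\nabla_A)=0$. Indeed $\nabla_A=\sum_k(-1)^k\bigwedge^kM_A$, and exterior multiplication by the map makes the bundles $Y\times\bigwedge^kM_A$ into an exact complex.
\end{enumerate}

\section{Geometric realization of the dual modules}

Our goal is the following result, \cite[Theorem 5.4]{CM}.

\begin{theorem}[Cavazzani-Moci]\label{main}
For $1\le i\le d$ there is an isomorphism of $R(G)$-algebras $K_G^0(S_X^{\ge i})\cong\widetilde{\mathcal F}_i^*(X)$, and $K_G^1(S_X^{\ge i})=0$. In particular $K_G^0(S_X^{fin})\cong DM^*(X)$ and $K_G^1(S_X^{fin})=0$.
\end{theorem}

It is the case $\Q=\Q_i$ of the next statement.

\begin{theorem}[Cavazzani-Moci]\label{general}
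For every nonempty set $\Q$ of rational subspaces, there is an isomorphism of $R(G)$-algebras $K_G^0(S_X^\Q)\cong R(G)/J_\Q$, and $K_G^1(S_X^\Q)=0$.
\end{theorem}

This contains \cite[Theorem 5.5]{CM}. There the zero subspace is left implicit: it removes nothing from $S_X$, and contributes the relation $\nabla_X$.

We now put the statement in a form suited to induction. For a subtorus $T$, let $X_T$ be the sublist of characters that are nontrivial on $T$. For any set $\T$ of subtori of $G$, define a compact $G$-space and an ideal of $R(G)$ by
\begin{align*}
Z(G,X,\T)&\doteq\Big\{z\in\prod_{a\in X}D_a \;\Big|\; \text{each $X_T$, $T\in\T$, contains an $a$ with }|z_a|=\eps\Big\},\\
J(G,X,\T)&\doteq(\nabla_{X_T})_{T\in\T}.
\end{align*}

\begin{theorem}\label{subtori}
Let $Z=Z(G,X,\T)$ and $J=J(G,X,\T)$. Then $\rho_Z$ is surjective with kernel $J$, and $K_G^1(Z)=0$.
\end{theorem}

When $\T=\{G_{\us}\mid\us\in\Q\}$ we write $Z_\Q$ for this space, and \eqref{dictionary} shows that $J=J_\Q$. So Theorem \ref{general} follows from Theorem \ref{subtori}, (K1) and the next lemma.

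\begin{lemma}\label{retract}
If $\Q$ is nonempty, then $S_X^\Q$ and $Z_\Q$ are $G$-homotopy equivalent.
\end{lemma}

\begin{proof}
Let $W$ be the set of $z\in M_X$ with $\|z\|\le1$ such that each list $X\setminus\us$, $\us\in\Q$, contains an $a$ with $|z_a|\ge\eps$. Then $0\notin W$ and $S_X^\Q=W\cap S_X$. Since $n\eps^2\le 1$, we also have $Z_\Q=W\cap\prod D_a$. Consider the equivariant maps
$$z\mapsto\frac{z}{\|z\|}\qquad\text{and}\qquad z\mapsto\Big(\frac{\eps\, z_a}{\max(\eps,|z_a|)}\Big)_{a\in X}.$$
Along the segment from $z\in W$ to either image, the norm stays at most $1$, and a coordinate of modulus at least $\eps$ keeps this property. Hence these segments give equivariant deformation retractions of $W$ onto $S_X^\Q$ and onto $Z_\Q$.
\end{proof}

\subsection{Proof of Theorem \ref{subtori}}

Write $\rho=\rho_Z$. For $T\in\T$ the projection $Z\to M_{X_T}$ is nowhere zero, so $J\subseteq\ker\rho$ by (K5). We prove the rest by induction on $n$, for all $G$ and $\T$ at once.

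Suppose first that every character in $X$ has finite order; this covers $n=0$. Such characters are trivial on subtori, so every $X_T$ is empty. If $\T=\emptyset$, then $Z$ is the whole polydisc and $J=0$. Otherwise $Z=\emptyset$ and $J=R(G)$. In both cases the theorem holds, by (K1).

Now let $a\in X$ have infinite order. Then $a\colon G\to\mathbb S^1$ is onto, so $\partial D_a\cong G/H$ with $H=\ker a$. Let $X'$ be $X$ with this one entry deleted, and set
$$\T''=\{T\in\T\mid T\subseteq H\},\qquad Z'=Z(G,X',\T),\qquad Z''=Z(G,X',\T'').$$
As an $H$-space, $Z''$ is $Z(H,X'|_H,\T'')$. By induction, $K_G^1(Z')=K_H^1(Z'')=0$, and the maps $\rho'\colon R(G)\to K_G^0(Z')$ and $\rho''\colon R(H)\to K_H^0(Z'')$ are surjective, with kernels
$$J'=J(G,X',\T),\qquad J''=J(H,X'|_H,\T'').$$

The space $Z$ is defined by one condition for each $T\in\T$. If $|z_a|<\eps$, the coordinate $z_a$ fulfills none of them. If $|z_a|=\eps$, it fulfills exactly those with $T\notin\T''$. Therefore
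$$Z=(B_a\times Z')\ \sqcup\ (\partial D_a\times Z''),$$
with the first piece open and the second closed. By (K3) and (K4), the sequence (K2) becomes
$$\cdots\to K_G^j(Z')\xrightarrow{\ \theta\ }K_G^j(Z)\to K_H^j(Z'')\to K_G^{j+1}(Z')\to\cdots$$
Taking $j=1$ gives $K_G^1(Z)=0$. Taking $j=0$ gives the exactness of the lower row of
\begin{equation}\label{diagram}
\begin{CD}
@. R(G) @>{1-a}>> R(G) @>{\res}>> R(H) @>>> 0\\
@. @V{\rho'}VV @V{\rho}VV @V{\rho''}VV @.\\
0 @>>> K_G^0(Z') @>{\theta}>> K_G^0(Z) @>>> K_H^0(Z'') @>>> 0.
\end{CD}
\end{equation}
The upper row is exact because the character group of $H$ is $\Gamma/\langle a\rangle$. The right square commutes by (K4). The left square consists of $R(G)$-linear maps, so it is enough to check it on $1$. The coordinate $z_a$ is a map of pairs $(Z,\partial D_a\times Z'')\to(D_a,\partial D_a)$ that pulls $\beta$ back to $\beta\times1$. Hence $\theta(1)=\rho(1-a)$, by (K3) and the naturality in (K2).

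By the snake lemma, $\rho$ is surjective and the sequence
$$J'\xrightarrow{\ 1-a\ }\ker\rho\xrightarrow{\ \res\ }J''$$
is exact. We have $(1-a)J'\subseteq J$, since $(1-a)\nabla_{X'_T}$ is a multiple of $\nabla_{X_T}$. We also have $J''\subseteq\res(J)$, since $\res$ is onto and $X_T=X'_T$ for $T\in\T''$. So any element of $\ker\rho$ can be corrected by an element of $J$ to have zero restriction, and it then lies in $(1-a)J'\subseteq J$. Thus $\ker\rho=J$. \qed

\begin{remark}
The members of $\T$ must be connected, and this is used only in the first case of the induction. If we allowed $T=G=\{\pm1\}$, with $X$ consisting of the sign character, then $Z$ would be a circle with a free action, and $K_G^1(Z)=\Z$.
\end{remark}

\subsection{An example}

Let $G=(\mathbb S^1)^2$ have coordinate characters $x,y$, and let $X=[x,y,x^ky^k]$ with $k\ge1$, as in \cite[\S2]{CM}. For $S_X^{fin}$ we may take $\T$ to consist of the identity components of the three kernels. Choose $a=x^ky^k$. Then $Z'$ is a single free orbit, so $K_G^0(Z')=\Z$. The group $H\cong\mathbb S^1\times\Z/k$ acts on $Z''\cong S^3$, and $K_H^0(Z'')=R(H)/((1-x)(1-y))$ has rank $2k$. So $DM^*(X)$ has rank $2k+1$, the area of the zonotope of $X$.

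\section{Algebraic consequences}

The algebraic statements that enter the earlier proofs can now be read off from the topology. Nothing in this section is used above.

First, the lower row of \eqref{diagram} is an exact sequence
$$0\to R(G)/J'\xrightarrow{\ 1-a\ }R(G)/J\to R(H)/J''\to0 .$$
By the same induction, $R(G)/J$ is a free abelian group. For $DM^*(X)$, applying $\operatorname{Hom}_\Z(\,\cdot\,,\Z)$ recovers the deletion-restriction sequence of \cite[\S3]{DPVa}.

Next, call a set of rational subspaces \emph{simplicial} if it contains every rational subspace of each of its members. The following is the discrete counterpart of the intersection formula in \cite[\S2]{DPVb}, and its last sentence is the injectivity used in \cite[\S5.1]{CM}.

\begin{proposition}\label{intersection}
If $\mathcal P$ and $\Q$ are simplicial, then $J_{\mathcal P}\cap J_\Q=J_{\mathcal P\cap\Q}$. In particular, if $G$ is a torus and $\us$ is minimal among the rational subspaces not in $\Q$, then multiplication by $\nabla_{X\setminus\us}$ is an injective map
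$$R(G)\big/\big(\nabla_{(X\cap\us)\setminus\ut}\big)_{\ut\subsetneq\us}\longrightarrow R(G)/J_\Q,$$
where $\ut$ runs over rational subspaces.
\end{proposition}

\begin{proof}
A point $z$ of the polydisc lies in $Z_\Q$ exactly when the span of the differentials of the characters $a$ with $|z_a|=\eps$ is not a member of $\Q$. Hence $Z_{\mathcal P}\cup Z_\Q=Z_{\mathcal P\cap\Q}$ and $Z_{\mathcal P}\cap Z_\Q=Z_{\mathcal P\cup\Q}$. The last space has $K_G^1=0$ by Theorem \ref{subtori}. The Mayer-Vietoris sequence then shows that
$$R(G)/J_{\mathcal P\cap\Q}\to R(G)/J_{\mathcal P}\oplus R(G)/J_\Q$$
is injective, which is the first claim.

For the second, let $\mathcal P$ consist of all rational subspaces of $\us$. Then $J_{\mathcal P}=(\nabla_{X\setminus\us})$, while $J_{\mathcal P\cap\Q}$ is generated by the products $\nabla_{X\setminus\us}\nabla_{(X\cap\us)\setminus\ut}$ with $\ut\subsetneq\us$. It remains to cancel the nonzero element $\nabla_{X\setminus\us}$ in the domain $R(G)$.
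\end{proof}

\end{document}
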